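\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem*{que*}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[The Diameter Estimate for the $L_p$ Minkowski Problem]{A Note on the Diameter Estimate for the $L_p$ Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex body, cone volume measure, $L_p$ Minkowski problem, a priori estimate}
\subjclass[2020]{Primary 52A40; Secondary 35J96}

\begin{document}

\begin{abstract}
Let $n\ge3$ and $-1<p<1$. We show that two-sided bounds on the density of the $L_p$ surface area measure control the diameter of a convex body in $\R^n$ whenever the origin is an interior point. If the origin may lie on the boundary, they do so exactly when $n+p\le4$.
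\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec:intro}

Let $K$ be a convex body in $\R^n$ containing the origin $o$, with support function $h_K$ and surface area measure $S_K$. For $p<1$ its $L_p$ surface area measure is
\[
  \dd S_{p,K}=h_K^{1-p}\,\dd S_K .
\]
For $p=0$ this is $n$ times the cone volume measure. The $L_p$ Minkowski problem asks for a body with prescribed $S_{p,K}$ (see \cite{Bor} for a survey). We consider bodies such that
\begin{equation}\label{eq.main}\tag{$L_p$}
  \dd S_{p,K}=f\,\dd\sigma,\qquad \lambda^{-1}\le f\le\lambda,
\end{equation}
where $\sigma$ is the Lebesgue measure on $S^{n-1}$. These are the weak solutions of the Monge-Amp\`ere equation $h^{1-p}\det(\nabla^2h+hI)=f$. Compactness, continuity and degree arguments for this equation start from a bound on $h$, which leads to the following problem.

\begin{que*}[cf.\ S. Chen, Y. Feng and W. Liu \cite{CFL}, K. B\"or\"oczky and C. Saroglou \cite{BS}]
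Is there a constant $C=C(n,p,\lambda)$ such that every convex body $K\ni o$ satisfying \eqref{eq.main} has diameter at most $C$?
\end{que*}

We answer it for all $n\ge3$ and $-1<p<1$, in particular for the logarithmic Minkowski problem. The answer depends on whether the origin is allowed on the boundary.

\begin{thm*}
Let $n\ge3$ and $-1<p<1$.
\begin{enumerate}
\item[(a)] If $n+p>4$, then for some $\lambda=\lambda(n,p)$ there are convex bodies of arbitrarily large diameter which satisfy \eqref{eq.main} and have the origin on the boundary.
\item[(b)] For every $\lambda\ge1$ there is $C=C(n,p,\lambda)$ such that every convex body $K$ which satisfies \eqref{eq.main} and has the origin in its interior has diameter at most $C$ and volume at least $1/C$.
\item[(c)] If $n+p<4$, then the conclusion of {\rm(b)} also holds when the origin is on the boundary.
\end{enumerate}
\end{thm*}

In \cite{CFL} the estimate is proved for $n=3$, $p=0$. In \cite{BS} it is proved for $n\le3$, $0\le p<1$, and for $n=4$, $p=0$. The last pair is the only one in our range with $n+p=4$, so the Question has an affirmative answer if and only if $n+p\le4$. The estimate is also known for $o$-symmetric bodies and $0\le p<1$ \cite{CHLL}, for $\lambda$ close to $1$ and $0\le p<1$ \cite{BS}, and in the plane for $-1<p\le0$ \cite{Du}. To our knowledge, for general $\lambda$ and without symmetry the remaining cases were open, even for smooth positive solutions. The logarithmic Brunn-Minkowski inequality, recently obtained for symmetric \cite{OAI} and centered \cite{LSX} bodies, does not settle them, since a solution of \eqref{eq.main} need not be centered.

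Our starting point is the note of P. Nayar and T. Tkocz \cite{NT}. They disproved a Gaussian Brunn-Minkowski inequality for sets containing the origin by perturbing the planar cone
\[
  A=\{(x_1,x_2)\in\R^2 \mid x_2\ge|x_1|\tan\alpha\},
\]
with $\alpha$ close to $\pi/2$, by a small translation. Dilations do not move the sides of $A$, but they do move the sides of its translates. The same distinction governs \eqref{eq.main}. Faces through the origin are invisible to $S_{p,K}$, however large they are, and they become visible as soon as the origin is moved inside. The bodies in (a) are perturbed pieces of the wedge $\R^{n-2}\times A$, with $\alpha\to\pi/2$. Part (b) comes from estimating how much boundary area can lie far from the origin when none of it is hidden in this way.

The value $p=4-n$ already occurs in \cite{BBC}, in the study of singularities of a single solution at the origin. Near the edge of the wedge our examples have a singularity of the Pogorelov type considered there. The Lemma of Section \ref{sec.estimate} is a version of the usual volume bound for sections of convex solutions of Monge-Amp\`ere equations, and the dimension count following it is in the spirit of \cite{Caf}.

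Throughout, $B$ is the Euclidean unit ball, $|\cdot|$ denotes both the Euclidean norm and the volume, $S(M)$ is the surface area of $M$, and $M^\circ$ is its polar. Constants $c,C>0$, including those implicit in $\asymp$, depend only on $n$, $p$ and $\lambda$. We write $h=h_K$, regarded as a $1$-homogeneous function on $\R^n$ with gradient $Dh$, and
\[
  Z=\{u\in S^{n-1}\mid h(u)=0\}.
\]
Since $p<1$, we always have $S_{p,K}(Z)=0$. We use the following classical facts about a convex body $M$ (see \cite{Sch}). Surface area is monotone under inclusion. If $r$ is the inradius of $M$, then
\begin{equation}\label{eq.inr}
  |M|\le rS(M)\le n|M|.
\end{equation}
If $z$ is the centroid of $M$, then $|M|\,|(M-z)^\circ|\le|B|^2$ (the Blaschke-Santal\'o inequality).

\section{Counter-examples}\label{sec.counter-examples}

In this section we prove (a). It is easier to write down the polar body than the body itself.

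Suppose that $m=n+p>4$ and fix $\delta\in(0,1]$. No implicit constant below depends on $\delta$. For $y\in\R^{n-2}$ and $\tau\in\R$ put
\begin{align*}
  W(y)&=(1+|y|^2)^{\beta/2},\qquad \beta=\frac{2(n-2)}{n+p-4}>2,\\
  \psi(\tau)&=\tau\int_0^\tau(1+r^2)^{-m/2}\,\dd r+\frac{(1+\tau^2)^{1-m/2}}{m-2}.
\end{align*}
Then
\[
  \psi''(\tau)=(1+\tau^2)^{-m/2},\qquad 0<\psi-\tau\psi'\le\tfrac12,\qquad 0<\psi\le\tfrac12+|\tau|,
\]
and $\psi'$ increases from $-b$ to $b$, where $b=\int_0^\infty\psi''\le1$. For $z=(y,s)\in\R^{n-2}\times\R$ define
\[
  \Phi(z)=W(y)+\delta\,W(y)\,\psi\Big(\frac{s}{W(y)}\Big)-2 .
\]
We abbreviate $\tau=s/W$ and $a=1+\delta(\psi(\tau)-\tau\psi'(\tau))\in[1,3/2]$. Differentiating gives $\nabla\Phi=(a\nabla W,\delta\psi'(\tau))$ and
\[
  D^2\Phi=\begin{pmatrix}aD^2W&0\\0&0\end{pmatrix}+\frac{\delta\psi''(\tau)}{W}\,\xi\otimes\xi,\qquad \xi=(-\tau\nabla W,1).
\]
Hence $D^2\Phi$ is positive definite and
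\[
  \det D^2\Phi=a^{n-2}\det D^2W\cdot\frac{\delta\psi''(\tau)}{W}.
\]
All eigenvalues of $D^2W$ are $\asymp W^{1-2/\beta}$, and $\beta$ was chosen so that $(n-2)(1-2/\beta)=2-p$. Therefore
\begin{equation}\label{eq.det}
  \det D^2\Phi\asymp\delta\,\frac{W^{m+1-p}}{(W+|s|)^m}=\delta\,\frac{W^{n+1}}{(W+|s|)^{n+p}}.
\end{equation}

We need two more quantities,
\[
  \Lambda(z)=\scal{z}{\nabla\Phi}-\Phi=a\big(\scal{y}{\nabla W}-W\big)+2,\qquad U(z)=(z,-\Phi(z))\in\R^n .
\]
Convexity of $W$ gives $\scal{y}{\nabla W}-W\ge-W(0)=-1$, so $\Lambda\ge1/2$. Moreover, $(\scal{y}{\nabla W}-W)/W\to\beta-1$ as $|y|\to\infty$. Thus
\begin{equation}\label{eq.Lambda}
  \Lambda\asymp W .
\end{equation}
Next, $|y|\le W$ and
\[
  W-2\le\Phi\le\tfrac32W+|s|-2 .
\]
This gives $|U|\le C(W+|s|)$. It also shows that $\Phi\le-1/4$ in a fixed neighbourhood of $z=0$, whence $|U|\ge c$ everywhere. Since $|s|\le|U|$ and $W\le|U|+2$, we conclude that
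\begin{equation}\label{eq.U}
  |U|\asymp W+|s| .
\end{equation}

Now let $K=K_\delta$ be the polar of the closed convex set
\[
  Q=\{(z,t)\in\R^{n-1}\times\R\mid t\le-\Phi(z)\}.
\]
The origin is an interior point of $Q$, and the recession cone of $Q$ is
\[
  \{(y,s,t)\mid y=0,\ t\le-\delta b|s|\},
\]
which contains no line. So $K$ is a convex body, $h$ is the gauge of $Q$, and $h$ vanishes exactly on this cone. In particular $o\in\partial K$ and $\sigma(Z)=0$. The support cone of $K$ at the origin is $\R^{n-2}\times A$ with $\tan\alpha=1/(\delta b)$.

It remains to compute $S_{p,K}$ on $S^{n-1}\setminus Z$. This set is parametrized by $u=U(z)/|U(z)|$, and $h(u)=1/|U(z)|$. The unique point of $K$ with outer normal $u$ is
\[
  x(z)=\frac{(\nabla\Phi(z),1)}{\Lambda(z)} .
\]
In this parametrization
\begin{align*}
  h\,\dd S_K&=|\det(x,\partial_1x,\dots,\partial_{n-1}x)|\,\dd z=\Lambda^{-n}\det D^2\Phi\,\dd z,\\
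  \dd\sigma&=|U|^{-n}|\det(U,\partial_1U,\dots,\partial_{n-1}U)|\,\dd z=|U|^{-n}\Lambda\,\dd z .
\end{align*}
Both $\sigma$ and $S_{p,K}$ vanish on $Z$. Hence $S_{p,K}$ is absolutely continuous and, by \eqref{eq.det}, \eqref{eq.Lambda} and \eqref{eq.U}, its density is
\[
  \frac{|U|^{n+p}\det D^2\Phi}{\Lambda^{n+1}}\asymp\delta .
\]

Since $S_{p,tK}=t^{n-p}S_{p,K}$, the body $\delta^{-1/(n-p)}K_\delta$ satisfies \eqref{eq.main} with $\lambda$ independent of $\delta$. On the other hand, $K_\delta$ contains $o$ and $x(0)$, and $|x(0)|=1/\Lambda(0)\ge1$. The diameter of the rescaled body is therefore at least $\delta^{-1/(n-p)}$, which tends to infinity as $\delta\to0$.\qed

\section{The estimate}\label{sec.estimate}

We now prove (b) and (c). Let $K\ni o$ satisfy \eqref{eq.main}. Then $\sigma(Z)=0$, and
\begin{equation}\label{eq.S}
  \dd S_K=fh^{p-1}\,\dd\sigma\qquad\text{on }S^{n-1}\setminus Z .
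\end{equation}
Let $R=\max_{x\in K}|x|$, and for $0<s\le R$ put
\[
  D_s=\{u\in B\mid h(u)\le s\}.
\]
This is a convex body containing $(s/R)B$.

\begin{lem*}
For $0<s\le R$ we have $|D_s|\le Cs^{(n-p)/2}$.
\end{lem*}

\begin{proof}
Write $D=D_s$, let $z$ be its centroid, and set
\[
  D'=z+\tfrac12(D-z),\qquad M=2s(D-z)^\circ,\qquad \omega=\{u/|u|\mid u\in D'\setminus\{o\}\}.
\]
Suppose that $x\in\partial K$ has an outer normal $u\in D'\setminus\{o\}$. For $w\in\frac12(D-z)$ we have $u+w\in D$, so
\[
  \scal{x}{w}\le h(u+w)-h(u)\le s .
\]
Thus $x\in M$. Since $D-z\subset2B$, the body $M$ contains $sB$. By monotonicity of surface area, \eqref{eq.inr} and the Blaschke-Santal\'o inequality,
\[
  S_K(\omega)\le S(K\cap M)\le S(M)\le\frac{n|M|}{s}\le\frac{Cs^{n-1}}{|D|}.
\]
On the other hand, \eqref{eq.S}, polar coordinates and $p<1$ give
\[
  S_K(\omega)\ge\frac1\lambda\int_\omega h^{p-1}\,\dd\sigma\ge\frac{n+p-1}{\lambda}\int_{D'}h^{p-1}\,\dd u\ge cs^{p-1}|D| .
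\]
The two bounds together prove the claim.
\end{proof}

In both (b) and (c) the set $Z$ has at most one point. In (b) it is empty. In (c), suppose that $u_1,u_2\in Z$ are distinct. They are not antipodal, because $K$ has interior points. So $h$ vanishes on the nondegenerate triangle $\Delta=\operatorname{conv}\{o,u_1,u_2\}$, and
\[
  D_s\supset\tfrac12\Delta+\tfrac{s}{2R}B .
\]
Then $|D_s|/s^{n-2}$ stays bounded away from zero as $s\to0$. This contradicts the Lemma, since $n+p<4$ means that $(n-p)/2>n-2$.

The rest of the proof consists of two estimates of the integral
\[
  I=\int_{\partial K}|x|\,\dd\Hn(x).
\]

We begin with the lower bound. Choose $x_0\in K$ with $|x_0|=R$. The cap $\{x\in K\mid\scal{x}{x_0}\ge R^2/2\}$ contains $\frac34x_0+\frac14K$, so its surface area is at least $4^{1-n}S(K)$. Its flat base accounts for at most half of this area. The rest of its boundary lies in $\partial K\cap\{|x|\ge R/2\}$. Hence
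\[
  I\ge4^{-n}R\,S(K).
\]
Let $r$ be the inradius of $K$. One of the points $o$, $x_0$ is at distance at least $R/2$ from the center of an inscribed ball, so $|K|\ge cr^{n-1}R$. With \eqref{eq.inr} this yields
\[
  S(K)\ge|K|/r\ge cR^{\frac1{n-1}}|K|^{\frac{n-2}{n-1}} .
\]
Moreover, $R/2\le h\le R$ on the spherical cap $\{u\mid\scal{u}{x_0}\ge R/2\}$, so
\begin{equation}\label{eq.vol}
  n|K|=\int_{S^{n-1}}h\,\dd S_K=\int_{S^{n-1}}fh^p\,\dd\sigma\ge cR^p .
\end{equation}
Combining the last three displays we obtain
\begin{equation}\label{eq.lower}
  I\ge cR^{\gamma},\qquad\gamma=\frac{n+p(n-2)}{n-1}.
\end{equation}

For the upper bound, let $F=\emptyset$ if $Z=\emptyset$, and $F=K\cap u_0^\perp$ if $Z=\{u_0\}$. If $F$ is a facet, then the orthogonal projection of $\partial K\setminus F$ onto $u_0^\perp$ covers the relative interior of $F$, and this projection increases neither area nor norm. Otherwise $\Hn(F)=0$. In either case
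\[
  I\le2\int_{\partial K\setminus F}|x|\,\dd\Hn(x).
\]
By \eqref{eq.S}, $S_K$ is absolutely continuous off $Z$. Consequently, for almost every $x\in\partial K\setminus F$ the function $h$ is differentiable at the outer unit normal $u$ at $x$, and $x=Dh(u)$. Using \eqref{eq.S}, polar coordinates and the coarea formula, we get
\begin{align*}
  I&\le2\lambda\int_{S^{n-1}}|Dh|\,h^{p-1}\,\dd\sigma=2\lambda(n+p-1)\int_B|Dh|\,h^{p-1}\,\dd u\\
   &=2\lambda(n+p-1)\int_0^Rs^{p-1}\,\Hn(B\cap\{h=s\})\,\dd s\le C\int_0^Rs^{p-1}S(D_s)\,\dd s .
\end{align*}
Since $D_s\subset B$, we have $S(D_s)\le S(B)$. Since $D_s\supset(s/R)B$, inequality \eqref{eq.inr} and the Lemma also give
\[
  S(D_s)\le\frac{nR}{s}|D_s|\le CRs^{\theta},\qquad\theta=\frac{n-p-2}{2}.
\]
Therefore
\[
  I\le C\int_0^Rs^{p-1}\min\{1,Rs^\theta\}\,\dd s .
\]
Here $\theta>0$ and $p+\theta=(n+p-2)/2>0$, so the integral converges. For $R\ge1$ we split it at $s=R^{-1/\theta}$ and find
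\begin{equation}\label{eq.upper}
  I\le
  \begin{cases}
    CR^p, & 0<p<1,\\
    C(1+\ln R), & p=0,\\
    CR^{\frac{2|p|}{n-2+|p|}}, & -1<p<0 .
  \end{cases}
\end{equation}

In each case \eqref{eq.upper} grows more slowly than \eqref{eq.lower}. Indeed, $\gamma-p=(n-p)/(n-1)>0$, which covers $p\ge0$, while for $-1<p<0$
\[
  \frac{2|p|}{n-2+|p|}<\frac2{n-1}<\gamma .
\]
Hence $R\le C$. Finally, \eqref{eq.vol} and $|K|\le R^n|B|$ give $R\ge c$, and then \eqref{eq.vol} gives $|K|\ge c$.\qed

\begin{remark*}
Part (b) fails for $-n\le p<-1$, by a construction of the kind used in \cite{JLW}. For $t\ge1$ let $T=\operatorname{diag}(1,\dots,1,t)$, and let $L$ be the $o$-symmetric solution of the classical Minkowski problem
\[
  \dd S_L=|T^{-1}u|^{-(n+p)}\,\dd\sigma .
\]
This density lies between $1$ and the integrable function $(1-u_n^2)^{-(n+p)/2}$. So $L$ has bounded surface area, hence bounded volume, and $n|L|\ge\int h_L\,\dd\sigma$ bounds its diameter. Its hyperplane projections have volume bounded below, so $h_L\asymp1$ on $S^{n-1}$, uniformly in $t$. The density of $S_{TL}$ at $u$ equals $t^2|Tu|^{-(n+1)}$ times that of $S_L$ at $Tu/|Tu|$. It follows that the density of $S_{p,TL}$ is $\asymp t^2$. Thus $t^{-2/(n-p)}TL$ satisfies \eqref{eq.main} with a fixed $\lambda$, while its diameter $\asymp t^{1-2/(n-p)}$ is unbounded. We do not decide the endpoint $p=-1$.
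\end{remark*}

\end{document}
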